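# Convergent series for discrete solitons of the DNLS equation at all couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

Solitons of the cubic discrete nonlinear Schrödinger (DNLS) equation can be expanded in powers of the coupling $\varepsilon$. Euler acceleration was recently observed to extend the use of these series to $\varepsilon\approx0.5$–$0.7$. We prove that an explicit linear transform of the same coefficients converges geometrically to the single-site and in-phase solitons for every $\varepsilon>0$, with an explicit error bound. A transform of the same family sums the series for the squared unstable eigenvalue uniformly on $0\le\varepsilon<\infty$. The out-of-phase soliton is given on its whole branch, endpoint included, by a series in $\varepsilon/(1+2\varepsilon)$. The Euler transform, by contrast, diverges beyond a threshold between $9/16$ and $4/7$ for the in-phase soliton, and beyond $3/4$ for the other two.

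## I. Introduction – The model

A nonlinear lattice can trap energy on a few sites. The resulting discrete solitons occur in waveguide arrays and in condensates held in optical lattices. Their basic model is the DNLS equation [1]
$$\mathrm i\dot\psi_n+\varepsilon(\Delta\psi)_n+|\psi_n|^2\psi_n=0,\qquad(\Delta\psi)_n=\psi_{n+1}-2\psi_n+\psi_{n-1}.$$
Standing waves $\psi_n=e^{\mathrm it}v_n$ with real $v$ satisfy
$$v-\varepsilon\Delta v=v^3.\tag{1}$$

Near the anti-continuum limit $\varepsilon=0$, solutions are constructed following MacKay and Aubry [2]. Their bifurcations were tabulated in [3] and their stability was classified in [4], where the in-phase two-site soliton was shown to have an unstable eigenvalue $\lambda\sim2\sqrt\varepsilon$. Site-centred and bond-centred solitons exist at all couplings [5]. Near the continuum limit they were constructed in [6], and the exponentially small $\lambda$ has been obtained by formal asymptotics [7] and multiprecision computation [8].

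The work closest to this one is by Tsiantou, Koukouloyannis, Housiadas and Kevrekidis [9]. They expanded the single-site, in-phase and out-of-phase solitons in $\varepsilon$ and estimated a radius of convergence near $0.2$. Numerically, their five-term Euler transform is accurate to about 1% up to $\varepsilon\approx0.5$ for the single-site profile and up to $\varepsilon\approx0.7$ for $\lambda$. They asked how far acceleration can carry these series.

We show that it can carry all three profiles over their entire branches, and $\lambda$ over all couplings. The main step is to prove bounded analyticity in a complex sector around the whole positive axis. We also prove that the Euler transform cannot achieve this.

Section II defines the transform. Section III treats the profiles and Section IV the eigenvalues. Section V concludes, and two appendices contain the estimates at real coupling.

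## II. The Euler transform and a conformal transform

Let $f(\varepsilon)=\sum c_k\varepsilon^k$ converge near $0$. Its Euler transform
$$\mathcal E=\sum_{j\ge0}2^{-j-1}\sum_{k=0}^j\binom jk c_k\varepsilon^k$$
is the Taylor series in $y$ of $\frac{y}{1-y}f\big(\frac{\varepsilon y}{1-y}\big)$, evaluated at $y=1/2$. The argument of $f$ maps $|y|<1/2$ onto the disk with diameter $(-\varepsilon/3,\varepsilon)$. This gives the classical criterion [10]:

**(E)** $\mathcal E$ converges if $f$ is holomorphic on the closure of that disk. It diverges if $f$ has no holomorphic continuation to the open disk.

Leaving a fixed number of initial terms untransformed, as in [9], does not change (E).

Re-expansion in a conformal variable is a standard alternative; see [11]. It requires knowledge of a domain of analyticity. Put
$$Y=1+4\varepsilon,\qquad\mu=\frac{\varepsilon}{1+2\varepsilon},\qquad\text{so that}\quad2\mu=\frac{Y-1}{Y+1}.$$
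Our domains consist of a disk and a sector:
$$\mathcal K(d,\theta)=\{|\mu|<d\}\cup\{|Y|>1,\ |\arg Y|<\theta\}.$$
For $0\le\kappa<1$ and $m\ge1$, define $z$ by
$$1+4\varepsilon=\frac{1+\kappa z}{1-\kappa z}\,(1-z)^{-1/m}.\tag{2}$$
This is an increasing bijection from $0\le z<1$ to $0\le\varepsilon<\infty$. Both factors on the right are then at least $1$, so
$$\kappa z\le2\mu,\qquad z\le1-(1+4\varepsilon)^{-m}.\tag{3}$$
Let $T_Nf$ be the Taylor polynomial of degree $N$ of $f(\varepsilon(z))$ in $z$. It depends linearly on $c_0,\dots,c_N$ and on no other coefficient.

**Lemma 1.** Let $f$ be holomorphic with $|f|\le M$ on $\mathcal K(d,\theta)$. Assume one of the following:

(i) $d=0.3$, $\theta=1/1500$, $0\le\kappa\le0.59$ and $m\ge10^4$;

(ii) $\kappa=0$ and $m$ is sufficiently large in terms of $d$ and $\theta$.

Then $|f-T_Nf|\le Mz^{N+1}/(1-z)$ for all $\varepsilon\ge0$ and all $N$.

*Proof.* By Cauchy's estimate, it suffices that (2) map $|z|<1$ into $\mathcal K(d,\theta)$.

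In case (i), suppose first that $|1-z|\ge1/4000$, so $|\log(1-z)|<10$. Then $2\mu=(x+y)/(1+xy)$, where $x=\kappa z$ and $y=-\tanh\frac{\log(1-z)}{2m}$. Since $|y|<10^{-3}$, we get $|2\mu|<0.6$. If instead $|1-z|<1/4000$, then $|Y|>1$ and
$$|\arg Y|\le\frac{2\kappa}{4000(1-\kappa^2)}+\frac{\pi}{2m}<\frac1{1500}.$$

In case (ii), $|\arg Y|<\pi/(2m)$ and $|Y|>2^{-1/m}$. For large $m$, points with $|Y|>1$ lie in the sector and the others lie in the disk. ∎

## III. Application to discrete-soliton solutions

### A. Mathematical setup

We consider three configurations:

| Configuration | $v$ at $\varepsilon=0$ | Symmetry |
|---|---|---|
| single-site | $\delta_0$ | $v_{-n}=v_n$ |
| in-phase | $\delta_0+\delta_{-1}$ | $v_{-1-n}=v_n$ |
| out-of-phase | $\delta_0-\delta_{-1}$ | $v_{-1-n}=-v_n$ |

For complex $\varepsilon$ we read (1) as written, without complex conjugation. At $\varepsilon=0$ the linearization $1-3v^2$ is invertible. Each configuration therefore has a unique holomorphic germ $v(\varepsilon)\in\ell^2(\mathbb Z)$, whose Taylor series is the one computed in [9].

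**Theorem 1.** The single-site and in-phase solitons extend holomorphically to $\mathcal K(0.3,1/1500)$, where $|v_n|\le2$. Hence, for $0\le\kappa\le0.59$ and $m\ge10^4$,
$$\sup_n|v_n(\varepsilon)-T_Nv_n(\varepsilon)|\le\frac{2z^{N+1}}{1-z}\qquad\text{for every }\varepsilon\ge0\text{ and every }N.$$

The two bounds in (3) play different roles. With $\kappa=0.59$, the first gives a rate independent of $m$ for $\varepsilon\le0.7$. The second gives convergence everywhere. We treat the disk in Sections III B and III C, and the sector in Section III D.

The function $w=v/\sqrt{1+2\varepsilon}$ satisfies
$$w_n-w_n^3=\mu(w_{n+1}+w_{n-1}).$$
The staggering map $(w_n,\mu)\mapsto((-1)^nw_n,-\mu)$ fixes the single-site germ and exchanges the two two-site germs.

Put $r_n=w_{n+1}/w_n$ and $W=w_1^2$. The equations at site $1$ and at the sites beyond it become
$$r_0(1-W-\mu r_1)=\mu,\tag{4}$$
$$r_n=\frac{\mu}{1-Wr_1^2\cdots r_n^2-\mu r_{n+1}}\qquad(n\ge1).\tag{5}$$
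Iterating (5) from zero produces its unique formal solution $r_n=t_n(\mu,W)$. The coefficients increase along the iteration and are nonnegative. If $0<\tau<1$ and
$$|\mu|\le\tau(1-|W|\tau^2-|\mu|\tau),\tag{6}$$
then by induction all iterates at $(|\mu|,|W|)$ are at most $\tau$. In that case the series $t_n$ converge absolutely and $|t_n|\le\tau$.

### B. Single-site configuration

**Proposition 2.** The single-site $w$ is holomorphic for $|\mu|<1/3$, with $|w_n|^2\le1+2|\mu|$. In particular, its series in $\mu$ converges for $0\le\varepsilon<1$.

*Proof.* Write $r=r_0$. Site $0$ gives $w_0^2=1-2\mu r$, so $W=r^2(1-2\mu r)$, and (4) reads
$$r-r^3=\mu(1-2r^4+r\,t_1).\tag{7}$$
For $|\mu|\le1/3$ and $|r|\le0.6$ we have $|W|\le0.504$, and (6) holds with $\tau=0.45$.

On $|r|=0.6$, put $x=0.36$ and $D=|1-r^2|\ge0.64$. Eliminating $\arg r$ gives
$$\frac{|1-2r^4|^2}{D^2}=4(1+x^2)-2D^2-\frac{1-2x^4}{D^2}\le4(1+x^2)-2\sqrt{2-4x^4}<\frac{16}9.$$
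The right side of (7) is thus at most $\frac13(\frac43D+0.27)$ in modulus, which is less than $0.6D=|r-r^3|$.

By Rouché's theorem, (7) has exactly one root in $|r|<0.6$, and this root is holomorphic in $\mu$. The sequence $w_n=\sqrt{1-2\mu r}\,r_0\cdots r_{n-1}$ is the required continuation. ∎

### C. Two-site configurations

**Theorem 3.** For the out-of-phase soliton, every $r_n$ with $n\ge0$ has nonnegative Taylor coefficients in $\mu$. Let $R$ be the radius of convergence of $r_0$, and put $\varepsilon_f=R/(1-2R)$.

(a) We have $3/10\le R<4/13$, that is, $3/4\le\varepsilon_f<4/5$.

(b) For both two-site configurations, the series of $w$ converges in $\ell^2$, uniformly on $|\mu|\le R$, and $|w_n|^2\le1+2|\mu|$ there.

(c) The out-of-phase branch ends at $\varepsilon_f$. For $\varepsilon>\varepsilon_f$ there is no solution with this symmetry that is positive on $n\ge0$ and has $v_1<v_0$.

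(d) The in-phase series in $\varepsilon$ has radius of convergence exactly $\varepsilon_c=\varepsilon_f/(1+4\varepsilon_f)$, which lies in $[3/16,4/21)$.

Thus the $\mu$-series covers the entire out-of-phase branch. Part (a) agrees with the numerical endpoint $0.77$ of [9].

*Proof.* Write $r=r_0$. Site $0$ gives $w_0^2=1+\mu-\mu r$. Equation (4) and the relation $W=r^2w_0^2$ rearrange to
$$r=\mu(1+r^2+Q),\qquad W=\mu r(1+r+Q),\qquad Q=\frac{r^3+r\,t_1(\mu,W)}{1-r^2}.\tag{8}$$
The right sides for $r$ and $W$ have nonnegative coefficients and carry a factor $\mu$. By induction on the order, the coefficients of $r$, $W$ and all $r_n$ are nonnegative.

For $\mu>0$, the sums of these series in $[0,\infty]$ are the increasing limits of the iterates of (8) started at zero. They are therefore bounded by any nonnegative supersolution. If the sum $r$ is finite, then $r<1$, all the other sums are finite, and
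$$\frac1\mu=\frac1r+r+\frac{r^2+r_1}{1-r^2}.\tag{9}$$

(a) At $\mu=3/10$, take $r=1/2$ and $W=23/80$. Condition (6) holds with $\tau=3/8$, so $Q\le5/12$ and this pair is a supersolution. Hence $R\ge3/10$.

For $\mu\ge3/10$ we have $r_1\ge t_1(3/10,0)=1/3$. Then (9) gives
$$\frac1\mu\ge h(r):=\frac1r+r-1+\frac4{3(1-r^2)}.$$
The function $h$ is convex, with $h(1/2)=59/18$, $h'(1/2)=-17/27$, and $h''\ge13$ on $[1/2,1)$. So $h\ge59/18-(17/27)^2/26>3.26$, and $R<4/13$.

(b) Since $r<1$ on $[0,R)$, its series also converges at $R$. There (4) gives $W<1-R$, so (6) holds with $\tau=1/2$. Hence $r_n(R)\le1/2$ for $n\ge1$.

Also $|\mu(1-r)|\le2R<1$, so the binomial series for $w_0$ converges absolutely. The absolute Taylor sum of $w_n=w_0r_0\cdots r_{n-1}$ at $R$ is therefore $O(2^{-n})$, and $|w_n|^2\le|w_0|^2\le1+2|\mu|$. Staggering gives the in-phase case.

(c) The ratios of such a solution solve (5) with positive denominators, so $r_1\ge t_1(\mu,W)$. They would then give a finite supersolution of (8) at some $\mu>R$, which is impossible.

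(d) Pringsheim's theorem states that a series with nonnegative coefficients is singular at the positive point of its circle of convergence. So $r$, and hence $w_0$, is singular at $\mu=R$. By staggering, the in-phase $w_0$ is singular at $\mu=-R$, which is $\varepsilon=-\varepsilon_c$. In the $\varepsilon$-plane, $|\mu|<R$ is the disk with diameter $(-\varepsilon_c,\varepsilon_f)$, and this disk contains $|\varepsilon|<\varepsilon_c$. ∎

### D. Continuation to all couplings

For real $\varepsilon>0$, define $s\in(0,1)$ by $s+1/s=2+1/\varepsilon$, and put
$$H=1-\varepsilon\Delta,\qquad L_-=H-v^2,\qquad L_+=H-3v^2.$$
We need estimates whose constants do not depend on the coupling. They are proved in Appendix A.

**Proposition 4.** The single-site and in-phase solitons continue real-analytically to all $\varepsilon>0$. They are positive and have the following properties.

(a) $s<r_n\le2\mu$ for $n\ge0$, and $\sum v_n^4\le12\sqrt Y$. Moreover $1\le v_0^2\le3$, with $v_0^2\le2$ in the in-phase case.

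(b) If $\varphi$ has the symmetry of $v$ and $\sum v_n^3\varphi_n=0$, then $\langle\varphi,H\varphi\rangle\ge3.9\sum v_n^2|\varphi_n|^2$.

*Proof of Theorem 1.* Fix $\varepsilon_0>0$, and let $v,H,L_+,Y_0$ refer to this coupling. On sequences with the symmetry of $v$, use the norm
$$\|\varphi\|_*^2=Y_0^{-1/2}\langle\varphi,H\varphi\rangle.$$
Since $(H^{-1})_{nn}=Y_0^{-1/2}$ and $H\ge1$,
$$\|\varphi\|_\infty\le\|\varphi\|_*,\qquad\|H^{-1}(g\varphi)\|_*\le\|g\|_\infty\|\varphi\|_*.$$
From $Hv=v^3$ and Proposition 4(a), $\|v\|_*^2\le12$.

The operator $H^{-1}L_+$ is self-adjoint for this norm and maps $v$ to $-2v$. By Proposition 4(b), it is at least $1-3/3.9=3/13$ on the orthogonal complement of $v$. Its inverse therefore has norm at most $13/3$.

For complex $\varepsilon$, put $B=-(\varepsilon-\varepsilon_0)H^{-1}\Delta$. Its norm is at most $b:=|Y/Y_0-1|$. The sequence $v+\varphi$ solves (1) if and only if
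$$\varphi=(H^{-1}L_+)^{-1}\big[-B(v+\varphi)+H^{-1}(3v\varphi^2+\varphi^3)\big].$$
For $b\le1/1500$ and $30b\le x\le1/50$,
$$\tfrac{13}3\big[b(\sqrt{12}+x)+3\sqrt3\,x^2+x^3\big]\le x,\qquad\tfrac{13}3\big[b+6\sqrt3\,x+3x^2\big]<0.91.$$
So the map is a contraction of the ball $\|\varphi\|_*\le x$. Its fixed point is holomorphic on the disk $b<1/1500$, and
$$\|v(\varepsilon)-v(\varepsilon_0)\|_\infty\le30\,b.\tag{10}$$

These disks, and the disk $|\mu|<0.3$, all have centres on the positive axis. Any two that meet share an interval of that axis, on which both functions equal the real branch. The functions therefore glue to a single holomorphic function.

Taking $Y_0=|Y|$ covers the sector, where $|v_n|\le\sqrt3+1/50$. On $|\mu|<0.3$ we have $|v_n|^2\le(1+2|\mu|)/|1-2\mu|\le4$. Lemma 1(i) completes the proof. ∎

### E. The range of the Euler transform

**Theorem 5.** The Euler transform of the in-phase series converges for $0\le\varepsilon<3\varepsilon_c$ and diverges at the central site for $\varepsilon>3\varepsilon_c$. Here $9/16\le3\varepsilon_c<4/7$. For the single-site and out-of-phase series, it diverges at the central site for all $\varepsilon>3/4$.

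*Proof.* The in-phase statement follows from (E) and the proof of Theorem 3(d), because $3\varepsilon_c<\varepsilon_f$.

For the single-site and in-phase branches, $w_0^2=(1-2\mu)v_0^2$ with $1\le v_0^2\le3$. So $w_0$ vanishes with order exactly $1/2$ as $\mu\uparrow1/2$. By staggering, the single-site and out-of-phase $v_0$ are singular at $\mu=-1/2$, which is $\varepsilon=-1/4$. Now apply (E). ∎

This is compatible with the five-term accuracy reported in [9]. It shows that beyond these couplings the accuracy cannot be improved indefinitely by adding terms.

## IV. Stability of the two-site configurations

The stability matrix is $\mathcal J=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix}$. Its nonzero eigenvalues are determined by $L_-L_+\varphi=-\lambda^2\varphi$.

### A. The in-phase configuration

**Theorem 6.** The eigenvalue $\lambda\sim2\sqrt\varepsilon$ continues as a positive eigenvalue to all $\varepsilon>0$. Its square is holomorphic, with $|\lambda^2|\le5$, on some $\mathcal K(d,\theta)$. There is an absolute constant $m_0$ such that, for $\kappa=0$ and $m\ge m_0$,
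$$|\lambda^2-T_N\lambda^2|\le\frac{5z^{N+1}}{1-z}\qquad(\varepsilon\ge0).$$
Moreover, $T_N\lambda^2\to\lambda^2$ uniformly on $0\le\varepsilon<\infty$.

*Proof.* All operators are restricted to antisymmetric sequences, $\varphi_{-1-n}=-\varphi_n$.

*Step 1: small coupling.* At $\varepsilon=0$, the operator $L_-L_+$ has a simple eigenvalue $0$, and the rest of its spectrum is $\{1\}$. By analytic perturbation theory [12], this eigenvalue continues holomorphically to a disk $|\varepsilon|<2\varepsilon_1$. We choose the disk so small that the eigenvalue has modulus below $1/4$ and the remaining spectrum has real part above $1/2$. To first order the eigenvalue is $(L_-)_{00}(L_+)_{00}=-4\varepsilon$.

*Step 2: real coupling.* The antisymmetric sequence $\chi_n=v_{n-1}-v_{n+1}$ is positive for $n\ge0$. For these $n$,
$$(H\chi)_n/\chi_n=v_{n-1}^2+v_{n-1}v_{n+1}+v_{n+1}^2\ge(1+s+s^2)v_n^2.$$
The ground-state representation on the half-line gives $H\ge(1+s+s^2)v^2$. Together with $v^2\le2$, this yields
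$$L_-\ge\tfrac s2H,\qquad L_+\ge-6(1-s),\qquad L_+\ge L_--4.\tag{11}$$

Replacing $\varphi$ by its symmetric extension from $n\ge0$ does not increase $\langle\varphi,H\varphi\rangle$. So Proposition 4(b) gives $L_+\ge\frac3{13}H$ on a subspace of codimension one. Appendix B shows that $L_+$ has a negative direction.

The operator $L_-L_+$ is similar to the self-adjoint operator $A=L_-^{1/2}L_+L_-^{1/2}$, and
$$A\ge L_-^2-4L_-\ge\max\text{ of each of }\ -4\ \text{ and }\ \tfrac12L_-^2-8,$$
meaning that both lower bounds hold. By the min–max principle, $A$ has one simple eigenvalue $-\lambda^2\in[-4,0)$, and the rest of its spectrum lies in $[s/9,\infty)$. For small $\varepsilon$ this is the eigenvalue of Step 1.

Let $\varphi$ be the corresponding unit eigenvector of $L_-L_+$. Then $\langle\varphi,L_+\varphi\rangle=-\lambda^2\langle\varphi,L_-^{-1}\varphi\rangle<0$. By (11), $\langle\varphi,L_-\varphi\rangle\le4$, so $\langle\varphi,L_-^{-1}\varphi\rangle\ge1/4$. Hence
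$$\lambda^2\le24(1-s)\le24\,\varepsilon^{-1/2}.\tag{12}$$

*Step 3: complex coupling.* Let $\varepsilon_0\ge\varepsilon_1$ and $s_1=s(\varepsilon_1)$, and let $H$ and $A$ refer to $\varepsilon_0$. The constants $C$ below do not depend on $\varepsilon_0$. The circle $\Gamma$ with diameter $[-5,s_1/18]$ stays at distance at least $s_1/18$ from the spectrum of $A$.

For $\zeta\in\Gamma$, put $P(\varepsilon)=L_+(\varepsilon)-\zeta L_-(\varepsilon)^{-1}$. At $\varepsilon_0$,
$$P^{-1}=L_-^{1/2}(A-\zeta)^{-1}L_-^{1/2}.$$
We have $\|H^{1/2}L_-^{-1/2}\|^2\le2/s_1$ and $\|L_-(A+9)^{-1/2}\|^2\le2$, and also $\|(A+9)(A-\zeta)^{-1}\|\le C$. Therefore
$$\|H^{1/2}P(\varepsilon_0)^{-1}H^{1/2}\|\le C.$$

By (10),
$$\|H^{-1/2}(L_\pm(\varepsilon)-L_\pm(\varepsilon_0))H^{-1/2}\|\le Cb.$$
For small $b$, (11) then shows that $L_-(\varepsilon)$ is invertible, and the same estimate holds for $P$. A Neumann series gives $b_1>0$, independent of $\varepsilon_0$, such that $L_-L_+-\zeta=L_-P$ is invertible for $b<b_1$ and $\zeta\in\Gamma$.

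On the disk $b<b_1$, the Riesz projection for $\Gamma$ is holomorphic and has rank one. The enclosed eigenvalue is therefore holomorphic, with modulus at most $5$. These disks glue with that of Step 1 as before, and their union contains some $\mathcal K(d,\theta)$. Lemma 1(ii) gives the error bound.

*Step 4: uniform convergence.* For large $Y_0$, the function $\lambda^2$ is bounded by $5$ on the disk $b<b_1$. By (12), it is bounded by $CY_0^{-1/2}$ on the real diameter. The two-constants theorem gives $|\lambda^2|\le CY_0^{-\gamma}$ on $b<b_1/2$, for a fixed $\gamma>0$. Cauchy's estimate then gives $|d\lambda^2/dY|\le CY_0^{-1-\gamma}$ on $b<b_1/4$.

For large $m$ and $G(z)=\lambda^2(\varepsilon(z))$, it follows that $|G'(z)|\le C|1-z|^{\gamma/m-1}$ on the unit disk. So $G'$ belongs to the Hardy space $H^1$. Hardy's inequality [13] states that $\sum|a_k|/(k+1)<\infty$ whenever $\sum a_kz^k\in H^1$. Hence the Taylor coefficients of $G$ are absolutely summable. ∎

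The value of $m_0$ is not needed to apply the method. Take
$$\kappa=0,\qquad m=\lceil\sqrt{\log N}\,\rceil,\qquad z=1-(1+4\varepsilon)^{-m}.$$
For large $N$, the errors in Theorems 1 and 6 are then at most $5Y^m\exp(-NY^{-m})$. This is $\exp(-N^{1-o(1)})$, uniformly on bounded intervals of $\varepsilon$.

### B. The out-of-phase configuration

Step 1 applies to this soliton on symmetric sequences and gives a holomorphic function $\lambda^2=-4\varepsilon+\cdots$. Thus $\lambda/\sqrt\varepsilon$ has a convergent power series near $0$ for both two-site solitons. This corrects the suggestion in [9] that these expansions are asymptotic but not convergent.

One may also insert approximate profiles into $\mathcal J$, as was done numerically in [9]. Replacing $v$ by $\tilde v$ changes $\mathcal J$ by at most $3\|v^2-\tilde v^2\|_\infty$ in norm. By [12], any simple isolated eigenvalue then inherits the geometric convergence of the profile. With Theorem 3, this justifies the procedure for such eigenvalues at every $0<\varepsilon<\varepsilon_f$.

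## V. Conclusions and future directions

The anti-continuum coefficients recover all three solitons on their entire branches. They also recover the in-phase instability rate at every coupling. The Euler transform stops converging no later than $\varepsilon=3/4$.

The sector in Theorem 1 is very narrow, so the guaranteed rate outside the disk is extremely slow. For low-order work, the relevant results are the $\mu$-series, which converge for $\varepsilon<1$ (single-site) and $\varepsilon\le\varepsilon_f$ (two-site). We have not computed $m_0$, and we make no claim about the nonlinear selection rule of the "improved" Euler transform in [9].

Locating the complex singularities would give the best conformal map. The exact radii of the eigenvalue series also remain to be found.

## Appendix A: Proof of Proposition 4

Call a solution in $\ell^2$ with the single-site or in-phase symmetry *unimodal* if $v_0>v_1>\cdots>0$. We first prove (a) and (b) for every unimodal solution.

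Put $a=1/\mu$, $u=v/\sqrt\varepsilon$, $p_n=u_n^2$ and $\rho_n=1/r_n$. Equation (1) becomes
$$p_n=a-r_n-\rho_{n-1},$$
with $\rho_{-1}=r_0$ (single-site) or $\rho_{-1}=1$ (in-phase).

**Pointwise bounds.** Let $F_n=u_nu_{n+1}(p_n-p_{n+1})$, which is positive for $n\ge0$. By (1), the quantity $D_n=u_n^2-u_{n+1}u_{n-1}$ satisfies $D_n-D_{n+1}=F_n$. Therefore
$$D_n=\sum_{k\ge n}(u_k^4-u_{k+1}^4)\frac{r_k}{1+r_k^2}>0.$$
So $r_n$ decreases strictly, and its limit must be $s$. The weighted mean $J_n=D_n/u_n^4$ satisfies
$$\frac1a\le J_n\le\frac12,\qquad1-r_n\rho_{n-1}=J_np_n,\qquad J_n=r_n-r_n^3+r_n^4J_{n+1}.\tag{A1}$$

Write $r=r_0$. In the single-site case, $1-r^2=J_0(a-2r)$. The bounds on $J_0$ give $r\le2/a$ and $2\varepsilon r(1-r)\le1$. Also $\varepsilon(1-r)\le\varepsilon(1-s)\le r/(1-r)$. Hence
$$v_0^2=1+2\varepsilon(1-r)\le1+\min\Big\{\frac1r,\frac{2r}{1-r}\Big\}\le3.$$
In the in-phase case, $1-r=J_0(a-1-r)$. This gives $r\le1/(a-1)\le2/a$ and $v_0^2=1+\varepsilon(1-r)\le2$.

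Next, $\alpha_n:=\rho_n-\rho_{n-1}=J_np_n/r_n\ge p_n/2$. Telescoping gives $\sum_{\mathbb Z}p_n\le4(1/s-1)$ in both cases. Thus $\sum v_n^2\le4/(1-s)\le4\sqrt Y$, which completes (a).

**The gap.** We use Chen's test-function method for birth–death chains [14]. For $n\ge0$, put
$$g_n=\frac{F_{n-1}-F_n}{u_n^4}=\rho_{n-1}^3-\rho_{n-1}+r_n^3-r_n.$$
Let $\beta_n=r_n-r_{n+1}$ and $x=r_n^2$, so that $\alpha_n-\beta_n=p_n-p_{n+1}=p_n(1-x)$. Factoring the differences of cubes, and using $\rho_{n-1}\ge r_n>r_{n+1}$, gives
$$g_{n+1}-g_n-2(p_n-p_{n+1})\ge\alpha_n(\rho_n-r_n)^2+3\beta_n(1-x).$$
By (A1) and $J_{n+1}\ge1/a\ge r_n/2$, we have $\beta_n\ge p_nx^2/2$ and $\alpha_n\ge p_n(1-x+x^2/2)$. Since $x^2\ge1.2x-0.36$,
$$\frac{g_{n+1}-g_n}{p_n-p_{n+1}}\ge\frac1x+\frac{3x}2+x^2\ge2\sqrt{2.7}-0.36>2.9.\tag{A2}$$

Set $q_n=u_n^4$ for $n\ge0$, halving $q_0$ in the single-site case, and let $q=\sum q_n$. Then $\sum_{k>n}q_kg_k=F_n=-\sum_{j\le n}q_jg_j$.

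Write $\varphi=vf$, so that the constraint in (b) reads $\sum q_nf_n=0$. Cauchy–Schwarz and (A2) give
$$\begin{aligned}\sum_nq_n|f_n|^2&=\frac1q\sum_{j<k}q_jq_k|f_k-f_j|^2\\&\le\frac1{2.9}\sum_n\frac{|f_{n+1}-f_n|^2}{p_n-p_{n+1}}\cdot\frac1q\sum_{j\le n<k}q_jq_k(g_k-g_j)\\&=\frac1{2.9}\sum_nu_nu_{n+1}|f_{n+1}-f_n|^2.\end{aligned}$$
Since $\langle\varphi,L_-\varphi\rangle=\varepsilon\sum_{\mathbb Z}v_nv_{n+1}|f_{n+1}-f_n|^2$, this proves (b). In particular, $L_+$ is invertible on sequences with the symmetry of $v$.

**Continuation.** Suppose $v_N>0$ and $v_n^2<1$ for all $n>N$. The maximum principle for $\varepsilon\Delta v=(1-v^2)v$ shows that this tail is positive and convex, hence strictly decreasing. So the germ is unimodal for small $\varepsilon>0$, and unimodality persists under small perturbations of a solution.

Let the unimodal analytic branch extend to a maximal interval $(0,E)$, and suppose $E<\infty$. The bounds $v_0\ge1$, $v_n\le\sqrt3\,(2\mu)^n$ and $s<r_n\le2\mu$ give a unimodal limit point in $\ell^2$ as $\varepsilon\uparrow E$. There $L_+$ is invertible, so the implicit function theorem extends the branch past $E$. Hence $E=\infty$. ∎

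## Appendix B: A negative direction for the in-phase soliton

Band-limited Fourier representations of lattice solitons were used near the continuum limit in [6,15]. Here we combine one with a positivity argument.

The function $\hat v(t)=\sum v_ne^{-\mathrm i(n+1/2)t}$ is real, even, analytic and $4\pi$-periodic, with $\hat v(2\pi-t)=-\hat v(t)$. With normalized convolution over one period, (1) reads
$$\big[1+2\varepsilon(1-\cos t)\big]\hat v=\hat v*\hat v*\hat v.\tag{B1}$$

We claim that $\hat v$ is nonincreasing on $[0,2\pi]$. By Proposition 4(a), $\hat v$ depends continuously on $\varepsilon$ in $C^2$. The set of couplings with this property is therefore closed. It contains $0$, where $\hat v=2\cos(t/2)$.

To see that it is open, let $g,h$ be even, analytic, nonconstant and nonincreasing on $[0,2\pi]$. Then
$$(g*h)'(t)=\frac1{4\pi}\int_0^{2\pi}[g(t-\tau)-g(t+\tau)]\,h'(\tau)\,d\tau<0\qquad(0<t<2\pi),$$
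and $(g*h)''(0)=-\frac1{2\pi}\int_0^{2\pi}g'h'<0$. Apply this twice to the right side of (B1), which vanishes at $\pi$. Dividing by the bracket gives $\hat v'<0$ on $(0,\pi]$ and $\hat v''(0)<0$. These conditions are open in $C^2$, and by symmetry they imply the claim. In particular, $\hat v>0$ on $(-\pi,\pi)$ for every $\varepsilon$.

Now define
$$V(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\hat v(t)e^{\mathrm ixt}\,dt,\qquad v^y_n=V(n+\tfrac12+y).$$
The curve $y\mapsto v^y$ is smooth in $\ell^2$, and $v^0=v$. By Parseval's identity, $\langle v^y,Hv^y\rangle$ does not depend on $y$.

The Fourier transform of $V^4$ is continuous, positive on $(-4\pi,4\pi)$ and zero elsewhere. Poisson summation gives
$$\sum_n(v^y_n)^4=C_0-2C_1\cos2\pi y,\qquad C_1>0.$$
The soliton $v$ is a critical point of $\frac12\langle v,Hv\rangle-\frac14\sum v_n^4$. Differentiating this functional twice along $v^y$ at $y=0$ gives
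$$\langle\varphi,L_+\varphi\rangle=-2\pi^2C_1<0$$
for the antisymmetric sequence $\varphi_n=V'(n+\frac12)$. ∎
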